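\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{On the attainment of the traction condition in strain-limiting elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

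\begin{document}

\begin{abstract}
In strain-limiting elasticity the stress is a priori only a measure, and the known solutions satisfy the traction condition only up to a defect on the boundary.

We determine when this defect can occur. For the law $\eps(u)=T(1+|T|^a)^{-1/a}$, we show that the traction problem has a weak solution with integrable stress on every bounded Lipschitz domain in $\R^d$, for every balanced smooth body force, if and only if $a\leq \frac{1}{d-1}$. For larger $a$, a rotating ring is a counterexample. The existence result also covers mixed boundary conditions and anisotropic laws, and for isotropic laws we obtain a necessary and sufficient integral criterion. On smooth domains in dimension $d\geq3$ we prove existence in the larger range $a<\frac2d$.
\end{abstract}

\maketitle

\section{Introduction}
We study the equilibrium of an elastic body $\Omega\subset\R^d$ whose linearised strain $\eps(u)=\frac12(\D u+\D u^T)$ stays bounded however large the stress $T$ becomes. The displacement $u$ and the stress are to satisfy
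\begin{align}
-\Div T=f\ \text{ in }\Omega,\qquad u=u_0\ \text{ on }\Gamma_D,\qquad T\nu=g\ \text{ on }\Gamma_N,\label{bvp}
\end{align}
together with a constitutive law, the standard example being
\begin{align}
\eps(u)=\frac{T}{(1+|T|^a)^{1/a}},\qquad a>0.\label{model}
\end{align}
Such laws come from Rajagopal's implicit constitutive theory \cite{Raj}; see \cite{BMRS} for a survey. They are meant for bodies with notches and cracks, where linear elasticity predicts unbounded strains, and they are used for such computations, see e.g.\ \cite{MGB}.

The complementary energy has linear growth in $T$, so approximate stresses are bounded only in $L^1$. A part of the stress may collapse onto the boundary and act there like a membrane or a wire. The remaining part then no longer carries the traction $g$. The question of this paper is when that happens.\smallskip

Stresses which are measures already appear in the theory of locking materials \cite{DS}, and for cracked strain-limiting bodies in \cite{IKR}. For the periodic problem with the law \eqref{model}, Bul\'i\v{c}ek, M\'alek and S\"uli \cite{BMS} obtained weak solutions for $a<\frac2d$ and renormalised solutions for all $a$.

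The closest result to ours is due to Beck, Bul\'i\v{c}ek, M\'alek and S\"uli \cite{BBMS}. For Lipschitz domains and every $a>0$, they construct $u$ and $T\in L^1$ which satisfy \eqref{model}, the equilibrium equation in $\Omega$ and the Dirichlet condition. The traction condition, however, holds only up to an additional term supported on $\overline{\Gamma_N}$. Whether this term can be dropped was left open.

More is known in anti-plane shear, where a stress function turns the traction problem into a scalar Dirichlet problem of minimal surface type. Existence in notched domains was shown in \cite{BMRW}. Beck, Bul\'i\v{c}ek and Maringov\'a \cite{BBM} proved with barriers that this scalar problem is solvable for all regular domains and data exactly when $a\leq1$. For $a=2$ the scalar analogue of \eqref{bvp} is the Born--Infeld equation, for which we refer to \cite{BIMM,DFM,Man}. The system \eqref{bvp} has no comparison principle, so barriers are not available.

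For Dirichlet problems with linear growth, Meyer \cite{Mey} recently replaced barriers by integral estimates for the bounded dual field in thin regions along the boundary. This gave him attainment results for systems. We apply his idea with the strain as the bounded field (see Section \ref{strategy}).\smallskip

Our aim is to decide for which laws the boundary term of \cite{BBMS} vanishes on all Lipschitz domains. The answer for \eqref{model} is $a\leq\frac1{d-1}$. As far as we know, these are the first existence and non-existence results for integrable stresses attaining the traction in plane or higher-dimensional strain-limiting elasticity.

\subsection{Set-up and main results}
\subsubsection{Lipschitz domains and general laws}
Let $\Sym$ be the space of symmetric $d\times d$ matrices with the Frobenius norm.

\begin{assumption}{A1}\label{A1}
$\Omega\subset\R^d$, $d\geq2$, is a bounded connected Lipschitz domain. The set $\Gamma_D\subset\partial\Omega$ is closed, and is either empty or has positive $\mathcal H^{d-1}$-measure. We put $\Gamma_N=\partial\Omega\setminus\Gamma_D$.
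\end{assumption}

We write the law in the form $T=\D G(\eps(u))$.

\begin{assumption}{A2}\label{A2}
$\K\subset\Sym$ is bounded, open and convex, and contains $0$. The function $G\in C^1(\K)$ is non-negative and strictly convex, and $G(E)\to\infty$ as $E\to\partial\K$.
\end{assumption}

We set $G=+\infty$ outside $\K$, and we denote the distance to saturation by $\delta(E)=\dist(E,\Sym\setminus\K)$. The work of the loads is
\[
\ell(v)=\int_\Omega f\cdot v\dd x+\int_{\Gamma_N}g\cdot v\dd\mathcal H^{d-1}.
\]

\begin{assumption}{A3}\label{A3}
$f\in L^1(\Omega,\R^d)$, $g\in L^1(\Gamma_N,\R^d)$ and $u_0\in W^{1,1}(\Omega,\R^d)$, and $\eps(u_0)$ takes its values in a compact subset of $\K$. If $\Gamma_D=\emptyset$, then $u_0=0$ and the loads are balanced, that is, $\ell$ vanishes on infinitesimal rigid motions.
\end{assumption}

A \emph{weak solution} is a pair $u\in W^{1,1}(\Omega,\R^d)$, $T\in L^1(\Omega,\Sym)$ such that $u=u_0$ on $\Gamma_D$, $\eps(u)\in\K$ and $T=\D G(\eps(u))$ a.e., and
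\begin{align}
\int_\Omega T:\eps(v)\dd x=\ell(v)\quad\text{for all Lipschitz $v:\Ob\to\R^d$ which vanish on $\Gamma_D$.}\label{weak}
\end{align}
The test functions are free on $\Gamma_N$, so \eqref{weak} contains the traction condition with no additional term.

What matters is how fast the stress blows up near saturation. For $p\geq 1$ we say that $(H_p)$ holds if there is a non-increasing $\omega:(0,\infty)\to[0,\infty)$ with
\begin{align}
|\D G(E)|\geq\omega(\delta(E))\ \text{ in }\K\qquad\text{and}\qquad\int_0^1\omega(s)s^{p-1}\dd s=\infty.\tag{$H_p$}
\end{align}

\begin{assumption}{A4}\label{A4}
One of the following holds:
\begin{itemize}
\item[(i)] $(H_p)$ holds for some $p>d-1$.
\item[(ii)] $(H_{d-1})$ holds, and for some $q>1$ we have $f\in L^q(\Omega,\R^d)$ and $g=S\nu$ with $S\in W^{1,q}(\Omega,\Sym)$.
\end{itemize}
\end{assumption}

Case (ii) includes traction-free boundaries and regular pressures.

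\begin{theorem}\label{T1}
Under the Assumptions \ref{A1}--\ref{A4} there is a weak solution. If $\Gamma_D=\emptyset$, then $T$ is unique and $u$ is unique up to a rigid motion.
\end{theorem}

No isotropy and no second derivatives of $G$ are needed here.

\subsubsection{Isotropic laws}
The other results concern the following class.

\begin{assumption}{B1}\label{B1}
$\K$ is the open unit ball and $\D G(E)=W(|E|)E$, where $W:[0,1)\to(0,\infty)$ is continuous and non-decreasing, and $G(0)=0$.
\end{assumption}

In this class $G$ is strictly convex, and $(H_p)$ holds if and only if $\int_0^1W(1-s)s^{p-1}\dd s=\infty$. As $p\geq1$, it then implies \ref{A2}. The law \eqref{model} corresponds to $W(t)=(1-t^a)^{-1/a}$ and satisfies $(H_p)$ exactly when $a\leq\frac1p$.

On a smooth boundary a slower blow-up suffices if $d\geq3$.

\begin{assumption}{B2}\label{B2}
$\Gamma_N$ is of class $C^\infty$, the loads $f$ and $g$ are Lipschitz, and $(H_p)$ holds for some $p>\frac d2$.
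\end{assumption}

\begin{theorem}\label{T2}
The conclusions of Theorem \ref{T1} also hold under the Assumptions \ref{A1}, \ref{A3}, \ref{B1} and \ref{B2}.
\end{theorem}

For the counterexample, let $2\leq k\leq d$, write $x=(x',z)\in\R^k\times\R^{d-k}$ and set
\begin{align}
\Omega_{k,h}=\Big\{(x',z)\ \Big|\ 1<|x'|<1+h,\ \ |z|<\tfrac1{20}(|x'|-1)\Big\}.\label{ring}
\end{align}
This is a Lipschitz domain. For $k=2$, $d=3$ it is a ring with a sharp inner edge, and for $k=d$ it is a spherical shell.

\begin{theorem}\label{T3}
Assume \ref{B1} and
\begin{align}
\int_0^1W(1-s)s^{d-k}\dd s<\infty.\label{finite}
\end{align}
Then there are $h,\lambda_0>0$ such that the problem on $\Omega_{k,h}$ with $\Gamma_D=\emptyset$, $g=0$ and the balanced force $f=\lambda(x',0)$ has no weak solution for any $\lambda>\lambda_0$.
\end{theorem}

For $k=2$, this $f$ is the centrifugal force of a rotation. Theorem \ref{T1} and the case $k=2$ of Theorem \ref{T3} give the following characterisation.

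\begin{corollary}\label{cor}
Assume \ref{B1}. The problem with $\Gamma_D=\emptyset$ and $g=0$ has a weak solution on every bounded Lipschitz domain in $\R^d$, for every balanced $f\in C^\infty(\Ob,\R^d)$, if and only if
\begin{align}
\int_0^1W(1-s)s^{d-2}\dd s=\infty.\label{crit}
\end{align}
For the law \eqref{model} this means $a\leq\frac1{d-1}$.
\end{corollary}

\subsection{Further discussion}
\subsubsection{The physical dimensions}
For $d=2$ the counterexample is an annulus, so the threshold $a=1$ is the same for smooth and for Lipschitz domains. In this dimension \eqref{crit} is the condition which \cite{BBM} found for the scalar problem.

For $d=3$ the threshold on Lipschitz domains is $a=\frac12$. If $\frac12<a<\frac23$, the problem is solvable on all smooth domains but not on a ring with an edge. If $a>1$, it fails even on a spherical shell.

\subsubsection{Remarks on optimality}
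For smooth domains in dimension $d\geq3$ we do not decide the range $\frac2d\leq a\leq1$. The exponent $\frac2d$ is a natural limit for local arguments such as ours. Indeed, consider the pure bending $u=(x_1x_2,-\frac12x_1^2,0,\dots,0)$ of the round bar $\R\times B_1^{d-1}$. Here $\eps(u)=x_2\,e_1\otimes e_1$. The stress is free of divergence and traction, and it is locally integrable up to the boundary exactly when $a>\frac2d$. A wire of any tension along the saturated fibre $\{x_2=1\}$ can be added without disturbing the equilibrium.

We also do not know whether the extra regularity of the loads in \ref{A4} (ii) is needed.

\subsection{Outline}
Section \ref{S2} collects facts about maps with bounded strain. In Section \ref{S3} we describe the failure of \eqref{weak} by a measure. Section \ref{S4} shows that this measure vanishes, which proves Theorems \ref{T1} and \ref{T2}. Two lemmata used on the way are proven in Section \ref{S5}, and Theorem \ref{T3} is proven in Section \ref{S6}.

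\section{Preliminaries and notation}\label{S2}
\subsection{Conventions}
Lebesgue measure is denoted by $|\cdot|$ and averages by $\fint$. In Sections \ref{S3}--\ref{S5}, the constants $C$ and $c$ and those in $O(\cdot)$ may depend on the data, on the minimizer and on fixed cut-offs and exponents, but not on the scale $r$. The function $\delta$ is $1$-Lipschitz, and it is concave on $\overline\K$.

\subsection{Maps with bounded strain}
We set
\[
\X=\{v\in W^{1,1}(\Omega,\R^d)\mid\eps(v)\in L^\infty\},\qquad\V=\{v\in\X\mid v=0\text{ on }\Gamma_D\}.
\]
We use Korn's inequality on Lipschitz domains in the following form (see e.g.\ \cite{DRS}). If $1<p<\infty$ and $\eps(v)\in L^p$, then $v\in W^{1,p}$, and $\|v-R\|_{W^{1,p}}\leq C\|\eps(v)\|_{L^p}$ for some rigid motion $R$. If $v$ vanishes on a subset of $\partial\Omega$ of positive measure, one can take $R=0$. Hence
\begin{align}
\X\subset W^{1,p}(\Omega,\R^d)\cap C^{0,\beta}(\Ob,\R^d)\qquad\text{for all }p<\infty,\ \beta<1.\label{holder}
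\end{align}
Elements of $\X$ need not be Lipschitz, since their rotation can be unbounded.

As $\Omega$ is Lipschitz, for every $x_0\in\Ob$ there are $R>0$, $c_0\in(0,1)$ and a unit vector $\xi$ such that
\begin{align}
B_{c_0r}(x+r\xi)\subset\Omega\qquad\text{for all }x\in\Ob\cap B_{2R}(x_0),\ 0<r<R.\label{cone}
\end{align}

\begin{lemma}\label{test}
Let $\Gamma_D=\emptyset$ and let $G$ be strictly convex. Then every weak solution satisfies \eqref{weak} for all $v\in\X$, and any two weak solutions have the same strain and the same stress.
\end{lemma}
The proof is in Section \ref{S51}.

\subsection{Pull-backs}
Let $\Phi$ be a smooth diffeomorphism of $\R^d$ with $\Phi(\Omega)\subset\Omega$. We transport $v\in\X$ as a one-form, $\Phi^*v=\D\Phi^T\,(v\circ\Phi)$. The chain rule gives
\begin{align}
\eps(\Phi^*v)=\D\Phi^T\,(\eps(v)\circ\Phi)\,\D\Phi+\sum_{j=1}^d(v_j\circ\Phi)\,\D^2\Phi_j.\label{pull}
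\end{align}
The rotation of $v$ does not appear in this formula, so $\Phi^*v\in\X$.

\section{Minimizers and the defect measure}\label{S3}
In this section we assume \ref{A1}--\ref{A3}. The arguments are standard convex duality, and we include them for completeness. Consider
\[
I(v)=\int_\Omega G(\eps(v))\dd x-\ell(v),\qquad v\in u_0+\V.
\]
We have $I(u_0)<\infty$. By Korn's inequality, a minimizing sequence is bounded in $W^{1,2d}$, after subtracting rigid motions if $\Gamma_D=\emptyset$. A subsequence converges weakly and uniformly. Since $G$ is convex and lower semicontinuous on $\Sym$, the limit is a minimizer.

We fix a minimizer $u$ and write
\[
\eps=\eps(u),\qquad\eps_0=\eps(u_0),\qquad T=\D G(\eps).
\]
Note that $\eps\in\K$ a.e., because $I(u)<\infty$. We also fix $\rho>0$ with $\delta(\eps_0)\geq2\rho$ a.e. The function $G$ is bounded on the compact set $\{\delta\geq\rho\}$.

\begin{proposition}\label{defect}
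We have $T\in L^1(\Omega,\Sym)$, and there is a finite $\Sym$-valued Radon measure $\mu$ on $\Ob$ with the following properties.

\noindent\textbf{a)} For all $v\in C^1(\R^d,\R^d)$ which vanish on $\Gamma_D$,
\begin{align}
\int_\Omega T:\eps(v)\dd x+\int_{\Ob}\eps(v):\mathrm d\mu=\ell(v).\label{relaxed}
\end{align}
\textbf{b)} If $v\in u_0+\V$ has $I(v)<\infty$ and $\theta\in C(\Ob)$ satisfies $0\leq\theta\leq\delta(\eps(v))$ a.e., then
\begin{align}
\int_{\Ob}\theta\dd|\mu|\leq I(v)-I(u).\label{slack}
\end{align}
\end{proposition}

\begin{proof}
Let $v\in u_0+\V$ with $I(v)<\infty$. As $t\searrow0$, the quotients $\frac1t\big(G(\eps+t(\eps(v)-\eps))-G(\eps)\big)$ decrease to $T:(\eps(v)-\eps)$. They are bounded above by the integrable function $G(\eps(v))-G(\eps)$, and by minimality their integrals are at least $\ell(v-u)$. By monotone convergence, the limit is integrable and
\begin{align}
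\ell(v-u)\leq\int_\Omega T:(\eps(v)-\eps)\dd x\leq\int_\Omega G(\eps(v))-G(\eps)\dd x.\label{varineq}
\end{align}
Where $T\neq0$, convexity gives $T:(\eps_0+\rho T/|T|-\eps)\leq G(\eps_0+\rho T/|T|)\leq C$. Hence $\rho|T|\leq C+T:(\eps-\eps_0)$, and the case $v=u_0$ shows that $T\in L^1$.

For $v\in\V$ put $\Lambda(v)=\ell(v)-\int_\Omega T:\eps(v)\dd x$. This depends only on $\eps(v)$. By \eqref{varineq},
\begin{align}
0\leq\Lambda(u-v)\leq I(v)-I(u)\qquad\text{for all $v\in u_0+\V$ with $I(v)<\infty$.}\label{Lambda}
\end{align}
Let $M=\Lambda(u-u_0)\geq0$. The set $\mathcal C=\{E\in L^\infty(\Omega,\Sym)\mid\operatorname{ess\,inf}\delta(E)>0\}$ is open and convex and contains $\eps_0$. Let $P$ be the Minkowski functional of $\mathcal C-\eps_0$. If $v\in\V$ and $P(\eps(v))<1$, then $I(u_0+v)<\infty$, and \eqref{Lambda} gives $\Lambda(v)\leq M$. Thus $\Lambda(v)\leq MP(\eps(v))$ on $\V$.

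By the Hahn--Banach theorem there is a bounded linear functional $L\leq MP$ on $L^\infty(\Omega,\Sym)$ with $L(\eps(v))=\Lambda(v)$ for $v\in\V$. Every $E$ with values in $\overline\K$ has $P(E-\eps_0)\leq1$, and therefore
\begin{align}
L(E-\eps)=L(E-\eps_0)-M\leq0.\label{normal}
\end{align}
Let $\mu$ be the measure which represents $L$ on $C(\Ob,\Sym)$. Then a) holds by construction.

For b), let $\varphi\in C(\Ob,\Sym)$ with $|\varphi|\leq\theta$. Then $\eps(v)+\varphi$ has values in $\overline\K$, so \eqref{normal} and \eqref{Lambda} yield
\[
\int_{\Ob}\varphi:\mathrm d\mu\leq L(\eps-\eps(v))=\Lambda(u-v)\leq I(v)-I(u).
\]
We conclude by taking the supremum over $\varphi$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}
\subsection{The strategy}\label{strategy}
The scheme comes from \cite{Mey}. There, the bounded dual field is extremal wherever the Dirichlet datum is missed. This extremality is carried into caps of width $r$ and height $r^2$ \cite[Lemma 4.5]{Mey}, and the resulting estimates are summed over the bad set. Here the bounded field is $\eps$ and the bad set is the one which carries $\mu$. We show that $\eps$ is almost saturated in a small region $D_x^r$ next to $\mu$-most points $x$. This region is a ball of radius comparable to $r$ for a Lipschitz boundary, and a slab of width $r$ and height $r^2$ for a smooth one.

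Two things change. First, $\mu$ may live on curves, so we cannot argue at density points for the surface measure. Instead we apply \eqref{slack} to averages of inward shifts of $u$. Such shifts are familiar from regularity theory on Lipschitz domains \cite{Sav}, and pairs of opposite inner variations, as in the smooth case below, were used by Chambolle and {\L}asica \cite{CL}.

Second, the contradiction does not come from curvature. Equilibrium prevents $\mu$ from being concentrated on sets smaller than curves. So there are at least $c/r$ separate regions $D_x^r$, and together they carry too much stress for $T$ to be integrable.

\subsection{Preparations}
The last step is the content of the following lemma.

\begin{lemma}\label{count}
Let $N\subset\Ob\setminus\Gamma_D$ be relatively open and let $\alpha>1$, $\sigma>0$. Suppose that for all small $r>0$ there are a continuous function $\theta_r\geq0$ on $N$ and open sets $D_x^r\subset\Omega\cap B_{Cr}(x)$, $x\in N$, such that
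\[
|D_x^r|\geq cr^\alpha,\qquad\fint_{D_x^r}\delta(\eps)\dd y\leq C\theta_r(x),\qquad\int_N\theta_r\dd|\mu|\leq Cr^\sigma.
\]
If $(H_p)$ holds with $p=\frac{\alpha-1}\sigma$, then $|\mu|(N)=0$.
\end{lemma}
The proof is in Section \ref{S52}.

For both theorems it suffices to show that every $x_0\in\Ob\setminus\Gamma_D$ has a neighborhood $N$ with $|\mu|(N)=0$. Indeed, \eqref{relaxed} then gives \eqref{weak} for $C^1$ maps which vanish near $\Gamma_D$, and by mollification for Lipschitz maps which vanish near $\Gamma_D$. A Lipschitz map $v$ which vanishes on $\Gamma_D\neq\emptyset$ is the uniform limit of the maps
\[
v\,\min\big(1,(n\dist(\cdot,\Gamma_D)-1)_+\big).
\]
Their gradients are uniformly bounded and converge a.e.\ in $\Omega$, so \eqref{weak} follows from $T\in L^1$. The uniqueness statement is Lemma \ref{test}.

\subsection{Proof of Theorem \ref{T1}}
Fix $x_0\in\Ob\setminus\Gamma_D$ and take $R,c_0,\xi$ as in \eqref{cone}, with $R$ so small that $B_{2R}(x_0)\cap\Gamma_D=\emptyset$. Let $\eta\in C_c^\infty(B_{2R}(x_0),[0,1])$ be equal to $1$ on $B_R(x_0)$. For small $r$ we set
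\[
Y_r=B_{c_0r}(r\xi),\qquad\Phi_y(x)=x+\eta(x)y,\qquad u_y=\Phi_y^*u\qquad(y\in Y_r).
\]
Each $\Phi_y$ is a diffeomorphism with $\|\Phi_y-\mathrm{id}\|_{C^2}\leq Cr$. It is the identity near $\Gamma_D$, and it maps $\Omega$ into $\Omega$ by \eqref{cone}. Hence $u_y\in u_0+\V$, and \eqref{pull} gives
\begin{align}
|\eps(u_y)-\eps\circ\Phi_y|\leq Cr.\label{first}
\end{align}
Our competitor is
\begin{align}
v=(1-t)\fint_{Y_r}u_y\dd y+t\,u_0,\label{comp}
\end{align}
with $t=C_1r$ for a constant $C_1$ chosen below.

\textbf{Step 1. The strain of $v$.} By \eqref{first},
\[
\eps(v)=(1-t)\fint_{Y_r}\eps\circ\Phi_y\dd y+t(\eps_0+\mathcal R),\qquad|\mathcal R|\leq C/C_1.
\]
We fix $C_1$ so large that $|\mathcal R|\leq\rho$, and hence $\delta(\eps_0+\mathcal R)\geq\rho$. For $t\leq\frac12$, the concavity of $\delta$ and the convexity of $G\geq0$ give
\begin{align}
\delta(\eps(v))\geq\frac12\fint_{Y_r}\delta(\eps\circ\Phi_y)\dd y,\qquad G(\eps(v))\leq\fint_{Y_r}G(\eps\circ\Phi_y)\dd y+Cr.\label{pointwise}
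\end{align}
Since $\Phi_y(\Omega)\subset\Omega$ and $\det\D\Phi_y^{-1}\leq1+Cr$, a change of variables yields
\begin{align}
\int_\Omega G(\eps(v))\dd x\leq\int_\Omega G(\eps)\dd x+Cr.\label{energy}
\end{align}

\textbf{Step 2. The loads.} Put $\beta=\frac{d-1}p<1$ in case (i) of \ref{A4} and $\beta=1$ in case (ii). We claim that
\begin{align}
|\ell(u_y-u)|\leq Cr^\beta.\label{load}
\end{align}
In case (i), this follows from $\|u_y-u\|_{C(\Ob)}\leq Cr^\beta$, which holds by \eqref{holder}.

In case (ii), the map $u_y-u$ vanishes on $\Gamma_D$, and the Gauss--Green formula gives
\[
\ell(u_y-u)=\int_\Omega(f+\Div S)\cdot(u_y-u)\dd x+\int_\Omega S:(\eps(u_y)-\eps)\dd x.
\]
The first integral is $O(r)$, because $u\in W^{1,q'}$ implies $\|u_y-u\|_{L^{q'}}\leq Cr$. In the second integral we may replace $\eps(u_y)$ by $\eps\circ\Phi_y$, by \eqref{first}. Extend $S$ and $\eps$ by zero to $\R^d$. Then $S\in BV(\R^d,\Sym)$, and so
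\[
\Big|\int_\Omega S:(\eps\circ\Phi_y-\eps)\dd x\Big|\leq\|\eps\|_{L^\infty}\big\|(S\circ\Phi_y^{-1})\det\D\Phi_y^{-1}-S\big\|_{L^1(\R^d)}\leq Cr.
\]
This proves \eqref{load}. As $v-\fint u_y\dd y=O(r)$ uniformly, \eqref{energy} and \eqref{load} show that
\begin{align}
I(v)-I(u)\leq Cr^\beta.\label{excess}
\end{align}

\textbf{Step 3. Conclusion.} For $x\in\Ob\cap B_R(x_0)$ we have $\Phi_y(x)=x+y$. Set
\[
D_x^r=x+Y_r,\qquad\theta_r(x)=\fint_{D_x^r}\delta(\eps)\dd y.
\]
The function $\theta_r$ is continuous. Let $\zeta\in C_c(B_R(x_0),[0,1])$ be equal to $1$ on $N=\Ob\cap B_{R/2}(x_0)$. By \eqref{pointwise}, the function $\frac12\zeta\theta_r$ is admissible in \eqref{slack}, and \eqref{excess} gives
\[
\int_N\theta_r\dd|\mu|\leq Cr^\beta.
\]
Lemma \ref{count} with $\alpha=d$ and $\sigma=\beta$ shows that $|\mu|(N)=0$.\qed

\subsection{Proof of Theorem \ref{T2}}
Under \ref{B1} we have $\delta(E)=1-|E|$ and $G(E)=\gamma(|E|^2)$, where $\gamma(\tau)=\frac12\int_0^\tau W(\sqrt s)\dd s$ is convex and increasing. Put $\beta=\frac d{2p}<1$.

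Fix $x_0\in\Ob\setminus\Gamma_D$. Choose a smooth diffeomorphism $\Psi$ from $B_3(0)$ onto a neighborhood of $x_0$ which does not meet $\Gamma_D$, with $\Psi(0)=x_0$, such that $\Psi^{-1}(\Omega)$ is $B_3(0)$ or $B_3(0)\cap\{z_d>0\}$. Let $\eta\in C_c^\infty(B_2(0),[0,1])$ be equal to $1$ on $B_1(0)$. For small $y=(y',y_d)\in\R^{d-1}\times\R$ define
\[
\Phi_y(\Psi(z))=\Psi(z+\eta(z)y),
\]
and let $\Phi_y$ be the identity outside the chart. This is a diffeomorphism which depends smoothly on $y$. It maps $\Omega$ into $\Omega$ if $y_d\geq0$, and onto $\Omega$ if $y_d=0$. We now use
\[
Y_r=\{y\mid|y'|<r,\ 0<y_d<r^2\},\qquad\bar y=(-y',y_d),\qquad u_y=\Phi_y^*u.
\]
For $y\in Y_r$, Taylor expansion in $y$ gives
\begin{align}
\|\Phi_y-\mathrm{id}\|_{C^2}\leq Cr,\qquad\|\Phi_y+\Phi_{\bar y}-2\,\mathrm{id}\|_{C^2}\leq Cr^2,\label{taylor}
\end{align}
and the same for the inverse maps. We define $v$ by \eqref{comp} with this $Y_r$ and with $t=C_1r^{2\beta}$.

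\textbf{Step 1. The strain of $v$.} Write $\eps_+=\eps\circ\Phi_y$ and $\eps_-=\eps\circ\Phi_{\bar y}$. By \eqref{holder}, $|u\circ\Phi_y-u\circ\Phi_{\bar y}|\leq Cr^\beta$. We add the identities \eqref{pull} for $y$ and $\bar y$. By \eqref{taylor}, the terms of first order in $r$ enter only through differences, so
\[
\tfrac12\big(\eps(u_y)+\eps(u_{\bar y})\big)=\tfrac12(\eps_++\eps_-)+O\big(r|\eps_+-\eps_-|+r^{1+\beta}\big).
\]
The parallelogram identity and Young's inequality then give
\begin{align*}
\big|\tfrac12\big(\eps(u_y)+\eps(u_{\bar y})\big)\big|^2&\leq\tfrac12\big(|\eps_+|^2+|\eps_-|^2\big)-\tfrac14|\eps_+-\eps_-|^2+Cr|\eps_+-\eps_-|+Cr^{1+\beta}\\
&\leq\tfrac12\big(|\eps_+|^2+|\eps_-|^2\big)+Cr^{2\beta}.
\end{align*}
Let $\tau_0=\frac12(1+\|\eps_0\|_{L^\infty}^2)<1$. Since $Y_r$ is invariant under $y\mapsto\bar y$, Jensen's inequality yields, for $C_1$ large enough,
\[
|\eps(v)|^2\leq(1-t)\fint_{Y_r}|\eps\circ\Phi_y|^2\dd y+t\tau_0.
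\]
We use the convexity of $\gamma$ and the inequalities $\frac12(1-s^2)\leq1-s\leq1-s^2$ for $s\in[0,1]$. For $t\leq\frac12$ they give
\begin{align}
\delta(\eps(v))\geq\frac14\fint_{Y_r}\delta(\eps\circ\Phi_y)\dd y,\qquad G(\eps(v))\leq\fint_{Y_r}G(\eps\circ\Phi_y)\dd y+Cr^{2\beta}.\label{pointwise2}
\end{align}
By \eqref{taylor} we have $\det\D\Phi_y^{-1}+\det\D\Phi_{\bar y}^{-1}\leq2+Cr^2$, and hence
\[
\int_\Omega G(\eps(v))\dd x\leq\int_\Omega G(\eps)\dd x+Cr^{2\beta}.
\]

\textbf{Step 2. The loads.} Let $\Theta=\Phi_{(y',0)}$, which preserves $\Omega$ and $\Gamma_N$. Then $|\Phi_y-\Theta|+|\Phi_{\bar y}-\Theta^{-1}|\leq Cr^2$. With \eqref{holder} and \eqref{taylor} we obtain, uniformly on $\Ob$,
\[
u_y+u_{\bar y}-2u=(u\circ\Theta-u)+(u\circ\Theta^{-1}-u)+O(r^{2\beta}).
\]
We change variables in the second bracket and use that $f$ is Lipschitz:
\[
\int_\Omega f\cdot(u\circ\Theta+u\circ\Theta^{-1}-2u)\dd x=\int_\Omega\big(f-(f\circ\Theta)\det\D\Theta\big)\cdot(u\circ\Theta-u)\dd x=O(r^{1+\beta}).
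\]
The integral over $\Gamma_N$ is treated in the same way, with the tangential Jacobian $1+O(r)$ of $\Theta$. Thus $|\ell(v-u)|\leq Cr^{2\beta}$, and together with Step 1,
\[
I(v)-I(u)\leq Cr^{2\beta}.
\]

\textbf{Step 3. Conclusion.} For $x=\Psi(z)\in\Ob$ with $|z|<1$ we set
\[
D_x^r=\Psi(z+Y_r),\qquad\theta_r(x)=\fint_{Y_r}\delta\big(\eps(\Psi(z+y))\big)\dd y.
\]
Then $D_x^r\subset\Omega\cap B_{Cr}(x)$ and $|D_x^r|\geq cr^{d+1}$. The function $\theta_r$ is continuous, and $\fint_{D_x^r}\delta(\eps)\leq C\theta_r(x)$. Let $N=\Ob\cap\Psi(B_{1/2}(0))$. With a cut-off as before, \eqref{pointwise2} and \eqref{slack} give $\int_N\theta_r\dd|\mu|\leq Cr^{2\beta}$. Lemma \ref{count} with $\alpha=d+1$ and $\sigma=2\beta$ shows that $|\mu|(N)=0$.\qed

\section{Proofs of the auxiliary lemmata}\label{S5}
\subsection{Proof of Lemma \ref{test}}\label{S51}
Cover $\Ob$ by finitely many balls as in \eqref{cone}, with parameters $c_i,\xi_i$, and let $\eta_i$ be a subordinate smooth partition of unity. For $v\in\X$ put
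\[
v_r(x)=\sum_i\eta_i(x)\fint_{B_{c_ir}(x+r\xi_i)}v\dd y.
\]
These maps are Lipschitz on $\Ob$ and converge to $v$ uniformly as $r\to0$. Their strains are uniformly bounded, because $v$ and $\eps(v)$ are bounded, and converge to $\eps(v)$ a.e. Since $T\in L^1$, we can pass to the limit in \eqref{weak}.

For two weak solutions we may therefore test with $u_1-u_2$, which gives
\[
\int_\Omega\big(\D G(\eps(u_1))-\D G(\eps(u_2))\big):\big(\eps(u_1)-\eps(u_2)\big)\dd x=0.
\]
By strict convexity, $\eps(u_1)=\eps(u_2)$.\qed

\subsection{Proof of Lemma \ref{count}}\label{S52}
Suppose that $|\mu|(N)>0$.

\textbf{Step 1. There is a measure $0\neq\mathfrak m\leq|\mu|$, concentrated on $N$, with}
\begin{align}
\mathfrak m(B_r(x))\leq Cr\qquad\text{for all }x\text{ and }r.\label{growth}
\end{align}
This is a form of the known fact that divergence-measure fields do not charge $\mathcal H^1$-null sets \cite{Sil}, and we give a direct proof.

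Choose $i,j$ with $|\mu_{ij}|(N)>0$. Let $A\subset\R$ be a compact null set and put
\[
\zeta_n=(1-n\dist(\cdot,A))_+,\qquad Z_n(t)=\int_{-\infty}^t\zeta_n\dd s.
\]
Then $\zeta_n\to\mathbf 1_A$ pointwise and $Z_n\to0$ uniformly. For $\varphi\in C_c^1(\R^d\setminus\Gamma_D)$ we test \eqref{relaxed} with $Z_n(x_j)\varphi(x)e_i$ and let $n\to\infty$. As $\{x_j\in A\}$ is a Lebesgue null set, the only term which survives is
\[
\int_{\{x_j\in A\}}\varphi\dd\mu_{ij}=0.
\]
Hence $|\mu_{ij}|(N\cap\{x_j\in A\})=0$. By inner regularity, the image of $|\mu_{ij}|$ restricted to $N$ under $x\mapsto x_j$ is absolutely continuous. Let $\varrho$ be its density. For large $M$, the restriction $\mathfrak m$ of $|\mu_{ij}|$ to $N\cap\{\varrho(x_j)\leq M\}$ is non-zero, and it satisfies \eqref{growth} with $C=2M$.

\textbf{Step 2. The almost saturated set is large.} We have $\int\theta_r\dd\mathfrak m\leq Cr^\sigma$, and we apply Chebyshev's inequality twice. It gives a constant $C_2$ such that the set $A_r=\{\delta(\eps)\leq C_2r^\sigma\}\subset\Omega$ fills at least half of $D_x^r$, for all $x$ in a set of $\mathfrak m$-measure at least $\frac12\mathfrak m(N)$. By Fubini's theorem and \eqref{growth},
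\[
cr^\alpha\leq\int|A_r\cap B_{Cr}(x)|\dd\mathfrak m(x)=\int_{A_r}\mathfrak m(B_{Cr}(y))\dd y\leq Cr|A_r|.
\]
With $s=C_2r^\sigma$, this says that for some $s_1>0$,
\begin{align}
|\{\delta(\eps)\leq s\}|\geq cs^p\qquad\text{for all }0<s\leq s_1.\label{level}
\end{align}

\textbf{Step 3. Contradiction.} Let $s(t)=\sup\{s\leq s_1\mid\omega(s)>t\}$, with $\sup\emptyset=0$. Since $\omega$ is non-increasing, \eqref{level} gives $|\{\omega(\delta(\eps))>t\}|\geq c\,s(t)^p$. By $(H_p)$,
\[
\int_\Omega|T|\dd x\geq\int_\Omega\omega(\delta(\eps))\dd x\geq c\int_0^\infty s(t)^p\dd t=cp\int_0^{s_1}\omega(s)s^{p-1}\dd s=\infty.
\]
This contradicts Proposition \ref{defect}.\qed

\section{Proof of Theorem \ref{T3}}\label{S6}
The domain $\Omega=\Omega_{k,h}$ and the force are invariant under the group $O(k)\times O(d-k)$. The only equivariant rigid motion is $0$, so the force is balanced. Let $(u,T)$ be a weak solution for some $\lambda>0$. We show that $\lambda$ is bounded, provided that $h\leq1$ is small. In this section $C$ depends only on $k$, and $m=\sqrt{k-1}$.

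The reason for the bound is that the load has to be carried by hoop stress, and \eqref{finite} limits the hoop stress which an integrable solution can build up near the inner edge.

\textbf{Step 1. Reduction to the cross-section.} For $Q\in O(k)\times O(d-k)$, the map $Q^Tu(Q\,\cdot)$ also gives a weak solution. By Lemma \ref{test} it has the same strain as $u$. Averaging over $Q$, we may assume that $u$ is equivariant. With $r=|x'|$ and $s=r-1$, this means
\[
u(x)=\Big(U(s,z)\frac{x'}r,\ V(s,z)\Big),
\]
where $V(s,z)$ is parallel to $z$ and $V(s,0)=0$. The map $(U,V)$ is continuous on the closure of the convex set $\Sigma=\{0<s<h,\ |z|<s/20\}$. Let $E$ be its symmetric gradient in the variables $(s,z)$ and let $H=mU/r$. Then
\[
|\eps(u)|^2=H^2+|E|^2<1.
\]
Write $T=w\,\eps(u)$ with $w=W(|\eps(u)|)$. As $T\in L^1$, the number $J=\int_\Omega w\dd x$ is finite.

Let $\varphi=(\varphi_0,\varphi_1)$ be a continuous map on $\overline\Sigma$ with values in $\R\times\R^{d-k}$, which lies in $W^{1,1}(\Sigma)$ and has a bounded symmetric gradient $E(\varphi)$. By Lemma \ref{test} we may test with $(\varphi_0x'/r,\varphi_1)$, which gives
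\begin{align}
\int_\Omega w\,E:E(\varphi)\dd x=\int_\Omega\Big(\lambda r-\frac{mwH}r\Big)\varphi_0\dd x.\label{reduced}
\end{align}
The choice $\varphi=(1,0)$ yields
\begin{align}
\lambda|\Omega|\leq\lambda\int_\Omega r\dd x\leq mJ.\label{lambda}
\end{align}
It therefore suffices to bound $J$ independently of $\lambda$. Inserting \eqref{lambda} into \eqref{reduced}, we obtain
\begin{align}
\int_\Omega w\,E:E(\varphi)\dd x\leq2mJ\sup|\varphi_0|.\label{small}
\end{align}

\textbf{Step 2. Pointwise bounds near the edge.} Let $b=(U-U(0,0),V)$. We claim that if $|E|\leq\kappa(s)$ a.e.\ for a continuous function $\kappa$, then
\begin{align}
|b(s,z)|\leq\frac{401}{400}\int_0^s\kappa\dd t+\frac{21}{400}\,s\,\kappa(s).\label{segment}
\end{align}
Indeed, for $P,P'\in\overline\Sigma$, the quantity $|(b(P)-b(P'))\cdot(P-P')|$ is at most $|P-P'|^2$ times the mean of $\kappa$ over the segment $[P,P']$. This follows by mollification and continuity. The segment from $(s,0)$ to $(s,z)$ gives $|V|\leq|z|\kappa(s)\leq\frac1{20}s\kappa(s)$. The segment from $(0,0)$ to $(s,z)$ gives
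\[
|b_0s+V\cdot z|\leq\tfrac{401}{400}\,s\int_0^s\kappa\dd t.
\]
Since $|V\cdot z|\leq\frac1{400}s^2\kappa(s)$ and $|b|\leq|b_0|+|V|$, the claim follows.

Put $\sigma=1-H(0,0)^2\in[0,1]$ and $q=\sigma+2s$. Taking $\kappa=1$ in \eqref{segment} gives $|b|\leq2s$. Expanding $H=(H(0,0)+mb_0)/(1+s)$, we find
\[
|1-H^2-q|\leq C(sq+|b|).
\]
In particular $|E|^2\leq1-H^2\leq Cq$. A second use of \eqref{segment} now gives $|b|\leq Cs\sqrt q$, and hence
\begin{align}
|1-H^2-q|\leq Cs\sqrt q\leq Cq^{3/2}.\label{hoop}
\end{align}
We fix $\sigma_0=\sigma_0(k)\in(0,1)$ so small that $2m\sqrt{2\sigma_0}\leq\frac1{16}$ and that, by \eqref{hoop},
\begin{align}
\tfrac{19}{20}\,q\leq1-H^2\leq\tfrac{21}{20}\,q\qquad\text{wherever }q\leq2\sigma_0.\label{twosided}
\end{align}
Then we fix $h=h(k)\leq\sigma_0/(32m)$ so small that \eqref{hoop} implies $1-H^2\geq\sigma-\sigma_0/2$ in $\Sigma$.

\textbf{Step 3. The case $\sigma>\sigma_0$.} Here $1-H^2\geq\sigma_0/2$. By \eqref{small} with $\varphi=b$,
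\[
\int_\Omega w|E|^2\dd x\leq4mhJ\leq\frac{\sigma_0}8J.
\]
So the set $\{|E|^2\geq\sigma_0/4\}$ contributes at most $J/2$ to $J$. On its complement we have $1-|\eps(u)|^2\geq\sigma_0/4$, and thus $w\leq W(1-\sigma_0/8)$. Hence
\[
J\leq2|\Omega|\,W(1-\sigma_0/8).
\]

\textbf{Step 4. The case $\sigma\leq\sigma_0$.} Now $q\leq2\sigma_0$ in all of $\Sigma$. By \eqref{twosided}, we may take $\kappa=\sqrt{21q/20}$ in \eqref{segment}. Since $\int_0^s\sqrt q\dd t\leq\frac13q^{3/2}$ and $s\leq\frac12q$, this gives
\[
|b|\leq\sqrt{\tfrac{21}{20}}\,\Big(\tfrac{401}{1200}+\tfrac{21}{800}\Big)q^{3/2}\leq\tfrac38\,q^{3/2}.
\]
Let $Y=|E|/\sqrt q$, which is bounded. For $\tau>0$ we use $\varphi=b/(q+\tau)$ in \eqref{small}. We have $|\varphi_0|\leq\sqrt{2\sigma_0}$ and
\[
E:E(\varphi)\geq\frac{|E|^2}{q+\tau}-\frac{2|E||b|}{(q+\tau)^2}\geq\frac q{q+\tau}\,Y\Big(Y-\frac34\Big).
\]
We let $\tau\to0$. Since $w\in L^1$, dominated convergence gives
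\begin{align}
\int_\Omega w\,Y\Big(Y-\frac34\Big)\dd x\leq\frac J{16}.\label{key}
\end{align}
Let $A=\{Y<\frac9{10}\}$. The factor $Y(Y-\frac34)$ is at least $\frac18$ outside $A$ and at least $-\frac9{64}$ in $A$. Thus \eqref{key} implies $J\leq5\int_Aw\dd x$.

In $A$, the lower bound in \eqref{twosided} shows that
\[
1-|\eps(u)|\geq\tfrac12\big(1-H^2-|E|^2\big)\geq\tfrac12\Big(\tfrac{19}{20}-\tfrac{81}{100}\Big)q\geq\frac s8.
\]
Consequently,
\[
J\leq5\int_\Omega W\Big(1-\frac s8\Big)\dd x\leq C(d,k)\int_0^hW\Big(1-\frac s8\Big)s^{d-k}\dd s,
\]
which is finite by \eqref{finite}.

In both cases $J$ is bounded by a constant which depends only on $d$, $k$ and $W$. By \eqref{lambda}, so is $\lambda$.\qed

\end{document}
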